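\documentclass[a4paper,10pt,leqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Ret}{Ret}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\large\textsc{Irrational rotation factors on the two-torus:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\"ager and Tal proved that an area-preserving torus homeomorphism with
no annular iterate has an irrational circle rotation as a factor exactly
when, in some rational direction, its orbits stay at bounded distance
from a motion of constant irrational speed. We give a short,
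self-contained proof. The semiconjugacy is written down explicitly, and
its continuity is obtained by reordering the returns of a small disk.
The argument applies to all nonwandering homeomorphisms, in every
homotopy class at once. The only fact from plane topology it uses is
that two paths which cross a rectangle in different directions must
meet.
\end{abstract}

\section{Introduction}

By a theorem of Poincar\'e \cite{Poincare}, an irrational rotation
number is all that an orientation-preserving circle homeomorphism needs
in order to factor onto an irrational rotation. On the two-torus, such a
factor forces a stronger property: in some rational direction, the
displacement of orbits differs from a linear function of time by a
bounded amount. For minimal homeomorphisms this property is also
sufficient, by the Gottschalk--Hedlund Theorem \cite{GH}. Without
minimality, the formula behind that theorem gives only a semicontinuous
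function, and the whole problem is to find a continuous one.

J\"ager \cite[Theorem C]{Jaeger} solved this problem for conservative,
totally irrational pseudo-rotations with bounded deviations in all
directions, by constructing a family of pairwise disjoint circloids.
J\"ager and Tal \cite[Theorem 1.1]{JT} then settled the area-preserving,
non-annular case. Their proof has two branches. One of them invokes
J\"ager's theorem, and the other combines circloids with the strictly
toral dynamics of \cite{KT} and a count of integer translates. Kocsard
\cite[Theorem A]{Kocsard} gave another proof for orientation-preserving
maps, based on the invariant open sets of a three-dimensional skew
product, which even allows small wandering domains. Recently, Corr\^ea
and Kocsard \cite{CK} removed all recurrence assumptions in the homotopy
classes of Dehn twists, again by means of circloids.

The purpose of this note is to prove the theorem of J\"ager and Tal
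without any of these tools. We show that the semicontinuous function of
Gottschalk and Hedlund becomes continuous as soon as it is replaced by
its upper envelope.

Let $f$ be a homeomorphism of $\T^2=\R^2/\Z^2$ and $F:\R^2\to\R^2$ a
lift. Given $v\in\Z^2\setminus\{0\}$, we say that $F$ has \emph{bounded
deviations in the direction of $v$, with speed $\rho$}, if there is
$C>0$ such that
\begin{equation}\label{e.bd}
  |\langle F^n(z)-z,v\rangle-n\rho|\ \le\ C
  \qquad\text{for all } z\in\R^2,\ n\in\N .
\end{equation}
In particular, the rotation interval $\rho_v(F)$ of \cite{JT} is then
the single point $\rho$. The map $f$ is \emph{annular} if one of its
lifts satisfies \eqref{e.bd} with $\rho=0$ for some such $v$, and
\emph{non-annular} if none of the iterates $f^n$, $n\ge1$, is annular.
It is \emph{nonwandering} if every non-empty open set meets one of its
forward images. By Poincar\'e recurrence, this includes all
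area-preserving maps. An integer vector is \emph{reduced} if its entries
are coprime. Finally, $f$ is \emph{semiconjugate} to the rotation
$R_\alpha:x\mapsto x+\alpha$ of $\T^1=\R/\Z$ if
$h\circ f=R_\alpha\circ h$ for a continuous surjection $h:\T^2\to\T^1$.

\begin{thm}\label{t.main}
Let $f$ be a non-annular homeomorphism of $\T^2$ which is
area-preserving or, more generally, nonwandering. Let $F$ be a lift of
$f$ and let $\alpha$ be irrational. Then $f$ is semiconjugate to
$R_\alpha$ if and only if there are a reduced vector $v$ and an integer
$k\ge1$ such that $F$ has bounded deviations in the direction of $v$,
with a speed $\rho$ satisfying
$k\rho\equiv\alpha \pmod 1$.\footnote{In \cite{JT} the speed is written
as $\alpha/(k\|v\|^2)$, with $\alpha$ a suitable real representative.
This is $\rho/\|v\|^2$, the coefficient of $v$ in the mean displacement,
as in \cite[Proposition 2.1]{Jaeger}. When the speed is measured as in
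\eqref{e.bd}, the factor $\|v\|^2$ must be dropped for the condition to
be necessary. This is shown by the translation by $(\alpha-\beta,\beta)$
with $1,\alpha,\beta$ rationally independent, for which only
$v=\pm(1,1)$ can be used. Theorem~\ref{t.main} gives sufficiency under
either reading, since $k\|v\|^2$ is a positive integer.}
\end{thm}

The semiconjugacy will be $kH \bmod 1$, where
\begin{equation}\label{e.H}
  \varphi(z)=\sup_{n\in\Z}\big(\langle F^n(z),v\rangle-n\rho\big)
  \qquad\text{and}\qquad
  H(z)=\inf_{r>0}\ \sup_{\|z'-z\|<r}\varphi(z') .
\end{equation}
To see why $H$ is continuous, take a disk on which $\varphi$ is almost
constant. Since $f$ is non-annular, some chain of overlapping images of
this disk winds around the torus in the direction perpendicular to $v$.
Each step of the chain changes $\varphi$ only slightly, and these
changes add up to zero. If the steps commute, they can be reordered so
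that $\varphi$ is almost constant along the entire chain. If two steps
do not commute, their commutator is already such a chain. Either way we
obtain a curve which separates the plane and on which $\varphi$ is
almost constant, and such curves rule out jumps of $H$.

Several ingredients come from earlier work. The function $\varphi$ is
the one used for minimal sets in \cite[Proposition 2.1]{Jaeger}.
Studying the connected component of the orbit of a disk is the method of
Koropecki and Tal \cite{KT}. Lemma~\ref{l.returns} below is a version of
the known fact that this component is fully essential
\cite[Proposition 2.11]{Kocsard}; we prove it directly, without Brouwer
theory. The plan of separating different levels by essential open sets
is that of \cite[Section 3]{JT} and \cite{Kocsard}, and the reordering
rule is the one-dimensional case of Steinitz's rearrangement lemma
\cite{Steinitz}. What appears to be new is the use of reordering and
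commutators in Proposition~\ref{p.curve}, together with the direct proof
that $H$ is continuous. We do not recover the results of
\cite{Kocsard,CK} on maps with wandering points.

In Section~\ref{s.prelim} we construct the separating curves, and in
Section~\ref{s.proof} we deduce Theorem~\ref{t.main}.
Section~\ref{s.pseudo} derives J\"ager's theorem, which is an input in
\cite{JT}, as a corollary.

\section{Definitions and preliminaries}\label{s.prelim}

By a \emph{disk} we mean an open Euclidean disk in $\R^2$. We write
$T_u(z)=z+u$ and $(p,q)^\perp=(q,-p)$.

\subsection{Periodic curves.}

For $w\in\Z^2\setminus\{0\}$, a \emph{$w$-curve} is a set
$L=\bigcup_{n\in\Z}(\sigma+nw)$, where $\sigma$ is a path from some
point $z$ to $z+w$. Such a set is closed, and every linear form that
vanishes at $w$ is bounded on it. We use the classical fact that, in a
closed rectangle, a path from the left side to the right side meets
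every path from the bottom to the top (see \cite{Maehara}).

\begin{lem}\label{l.crossing}
Let $L$ be a $w$-curve and $\ell\neq0$ a linear form with $\ell(w)=0$.
If $X\subseteq\R^2$ is open, connected and disjoint from $L$, then
$\ell\le\max_L\ell$ on $X$ or $\ell\ge\min_L\ell$ on $X$.
\end{lem}

\begin{proof}
Otherwise some path in $X$ crosses a strip $\{c\le\ell\le d\}$ which
contains $L$, from one boundary line to the other. Cut from the strip a
rectangle containing this path. A piece of $L$ joins the other two sides
of the rectangle, so it meets the path.
\end{proof}

\subsection{The group of lifts.}

\emph{For the rest of this section, $f$ is nonwandering and non-annular,
and \eqref{e.bd} holds with $v$ reduced and $\rho$ irrational.}
Substituting $F^{-n}(z)$ for $z$ extends \eqref{e.bd} to all $n\in\Z$.

Let $A$ be the integer matrix with $FT_u=T_{Au}F$ for $u\in\Z^2$. Taking
$n=1$ and $z=mu$ in \eqref{e.bd} and letting $m\to\infty$, we find
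$\langle Au,v\rangle=\langle u,v\rangle$. The lifts of the iterates of
$f$ form the group
\[
  G=\{T_uF^n \mid u\in\Z^2,\ n\in\Z\}.
\]
An element of $G$ determines $u$ and $n$, since $F^n=T_u$ implies
$n\rho=\langle u,v\rangle$ and hence $n=0$. As
$T_uF^nT_{u'}F^{n'}=T_{u+A^nu'}F^{n+n'}$, the map
\[
  \theta:G\to\R,\qquad \theta(T_uF^n)=\langle u,v\rangle+n\rho
\]
is a homomorphism. Its image is $\Z+\rho\Z$, which is dense in $\R$ and
isomorphic to $\Z^2$. Its kernel is generated by the translation
$S=T_{v^\perp}$.

The function $\varphi$ in \eqref{e.H} is a supremum of continuous
functions and therefore lower semicontinuous. It satisfies
\begin{equation}\label{e.phi}
  |\varphi(z)-\langle z,v\rangle|\le C
  \qquad\text{and}\qquad
  \varphi(g(z))=\varphi(z)+\theta(g)\quad\text{for all } g\in G .
\end{equation}
The inequality follows from \eqref{e.bd}, and the identity is immediate
for the generators $F$ and $T_u$.

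\subsection{Returns of a disk.}

The set of \emph{returns} of a disk $U$ is
\[
  \Ret(U)=\{g\in G\mid g(U)\cap U\ne\emptyset\}.
\]
It is closed under taking inverses. For $g_1,\dots,g_m\in\Ret(U)$,
consecutive sets in the \emph{chain}
\begin{equation}\label{e.chain}
  U\ \cup\ g_1(U)\ \cup\ g_1g_2(U)\ \cup\ \dots\ \cup\ g_1\cdots g_m(U)
\end{equation}
intersect, so the chain is connected.

Since $f$ is nonwandering, every non-empty open set $W\subseteq\T^2$ has
infinitely many return times. (If $n\ge1$ is one, and $m\ge1$ is a
return time of $W\cap f^{-n}(W)$, then $n+m$ is another.) Lifts of
different iterates have different values of $\theta$, and by
\eqref{e.phi} no value of $\theta$ on $\Ret(U)$ exceeds the oscillation
of $\varphi$ on $U$. Thus
\begin{equation}\label{e.ret}
  \theta(\Ret(U))\ \text{ is infinite, bounded and symmetric about } 0 .
\end{equation}

\begin{lem}\label{l.returns}
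For every disk $U$, the group $\Gamma$ generated by $\Ret(U)$ contains
$S^j$ for some $j\neq0$.
\end{lem}

\begin{proof}
Suppose not. Then $\theta$ is injective on $\Gamma$, so $\Gamma$ is
abelian. By \eqref{e.ret}, the group $\theta(\Gamma)$ is not cyclic.
Hence it has finite index in $\Z+\rho\Z$ and contains $N$ and $N\rho$
for some integer $N\ge1$. This means that $\Gamma$ contains a
translation $T_w$ with $\langle w,v\rangle=N$, and a lift of $f^N$.
Conjugation by this lift sends the generator $S$ of $\ker\theta$ to
$S^{\pm1}$, so its square $g\in\Gamma$ commutes with $S$. It also
commutes with $T_w$. As $v^\perp$ and $w$ are linearly independent, we
get $A^{2N}=\mathrm{Id}$, so $g$ commutes with all integer translations.

The open set $V=\bigcup_{\gamma\in\Gamma}\gamma(U)$ is
$\Gamma$-invariant, and it is connected by \eqref{e.chain}. It is
disjoint from $S^j(V)$ for $j\ne0$. Indeed, if $\gamma(U)$ meets
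$S^j\gamma'(U)$ with $\gamma,\gamma'\in\Gamma$, then
$\gamma^{-1}S^j\gamma'\in\Ret(U)$ and hence $S^j\in\Gamma$.

Join a point $z_0\in U$ to $z_0+w$ in $V$ to obtain a $w$-curve
$L\subseteq V$, and let $\ell=\langle\,\cdot\,,w^\perp\rangle$. Since
$\ell\circ S=\ell+N$, for all large $j$ we have $\ell>\ell(z_0)$ on
$S^j(L)$ and $\ell<\ell(z_0)$ on $S^{-j}(L)$. For such $j$,
Lemma~\ref{l.crossing} shows that
\begin{equation}\label{e.trap}
  \ell\text{ is bounded on each open connected set $X\ni z_0$ that
  avoids } S^{\pm j}(L).
\end{equation}
In particular, $\ell$ is bounded on $V$. Hence, if $B$ is a disk
containing $U$ and $[0,1]^2$, then $B$ avoids $S^{\pm j}(V)$ for large
$j$. These two sets are $g$-invariant, so they are also avoided by
\[
  X=V\cup\bigcup_{n\in\Z}g^n(B).
\]
This open set is connected, because each $g^n(B)$ contains
$g^n(U)\subseteq V$. By \eqref{e.trap}, $\ell$ is bounded on $X$. Thus
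$\langle g^n(z)-z,w^\perp\rangle$ is bounded uniformly in $n\in\Z$ and
$z\in[0,1]^2$, and by periodicity in $z\in\R^2$. So $f^{2N}$ is annular,
a contradiction.
\end{proof}

The next statement is the key step of the proof.

\begin{prop}\label{p.curve}
For all $a<b$ there is a $jv^\perp$-curve, with $j\neq0$, on which
$a<\varphi<b$.
\end{prop}

\begin{proof}
Let $\delta=(b-a)/5$, and let $s$ be the supremum of $\varphi$ on some
disk. By lower semicontinuity, $s-\delta/2<\varphi\le s$ on a non-empty
open set. Since $\theta(G)$ is dense, the image of this set under a
suitable element of $G$ contains a disk $U$ with
\[
  \varphi(U)\subseteq(a+2\delta,\,b-2\delta).
\]
This interval has length $\delta$, so $|\theta|<\delta$ on $\Ret(U)$. We
claim that there are $j\ne0$ and $g_1,\dots,g_m\in\Ret(U)$ with
\begin{equation}\label{e.word}
  g_1\cdots g_m=S^j
  \qquad\text{and}\qquad
  |\theta(g_1\cdots g_i)|<2\delta\quad\text{for } i=1,\dots,m .
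\end{equation}

If two elements $g,g'\in\Ret(U)$ do not commute, take the word
$gg'g^{-1}g'^{-1}$. It is a non-trivial element of $\ker\theta$, and the
values of $\theta$ on its initial segments are $\theta(g)$,
$\theta(g)+\theta(g')$, $\theta(g')$ and $0$.

If all elements of $\Ret(U)$ commute, use Lemma~\ref{l.returns} to write
some $S^j$ with $j\neq0$ as a product of them. The $\theta$-values of
the factors add up to zero, and we may order the factors as we like.
Pick them one at a time, taking a factor with $\theta\le0$ whenever the
sum so far is positive, and one with $\theta\ge0$ otherwise. This is
always possible, since the remaining values add up to minus the sum so
far. All partial sums then lie in $(-\delta,\delta)$, which proves the
claim.

By \eqref{e.phi} and \eqref{e.word}, we have $a<\varphi<b$ on the chain
\eqref{e.chain}. This chain is open and connected and contains $U$ and
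$S^j(U)$, so it contains a path from a point $z$ to $z+jv^\perp$. As
$\varphi\circ S=\varphi$, the $jv^\perp$-curve generated by this path
has the required property.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

\emph{Necessity.} This is the standard argument, as in
\cite[Lemma 3.1]{JT}. Suppose that $h\circ f=R_\alpha\circ h$, and let
$\tilde h:\R^2\to\R$ be a lift of $h$. There is $c\in\Z^2$ with
$\tilde h(z+u)=\tilde h(z)+\langle u,c\rangle$ for all $u\in\Z^2$. Hence
$\tilde h-\langle\,\cdot\,,c\rangle$ is periodic, and its absolute value
is bounded by some $M$. The continuous function
$\tilde h\circ F-\tilde h$ takes values in $\alpha+\Z$, so it is a
constant $\alpha'\equiv\alpha\pmod 1$. Therefore
\[
  |\langle F^n(z)-z,c\rangle-n\alpha'|\le 2M
  \qquad\text{for all } z\in\R^2,\ n\in\N .
\]
Since $\alpha'\ne0$, this forces $c\ne0$. Writing $c=kv$ with $v$
reduced and $k\ge1$, we obtain \eqref{e.bd} with $\rho=\alpha'/k$.

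\medskip\noindent
\emph{Sufficiency.} Assume \eqref{e.bd} with $v$ reduced and
$k\rho\equiv\alpha\pmod1$. Then $\rho$ is irrational, so
Section~\ref{s.prelim} applies. The function $H$ in \eqref{e.H} is upper
semicontinuous by construction. Since $G$ acts by homeomorphisms, $H$
inherits both properties in \eqref{e.phi}. In particular,
\[
  H\circ F=H+\rho
  \qquad\text{and}\qquad
  H(z+u)=H(z)+\langle u,v\rangle\quad\text{for } u\in\Z^2 .
\]
If $H$ is continuous, it maps $\R^2$ onto $\R$, and $kH$ projects to a
semiconjugacy from $f$ to $R_\alpha$. So it remains to prove that $H$ is
lower semicontinuous.

Suppose this fails at $z$. Then there are numbers $a<b<H(z)$ such that
points with $H<a$ accumulate at $z$. By the definition of $H$ and the
lower semicontinuity of $\varphi$, every disk $B$ around $z$ contains
disks $U_-$ and $U_+$ with
\[
  \varphi<a\ \text{ on } U_-
  \qquad\text{and}\qquad
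  \varphi>b\ \text{ on } U_+ .
\]
In particular $\varphi(z)\le a$, again by lower semicontinuity. Let $L$
be a curve as in Proposition~\ref{p.curve}, with $a<\varphi<b$ on $L$.
Then $z\notin L$, so we can take $B$ disjoint from $L$.

By \eqref{e.ret}, there are $g_\pm\in\Ret(U_\pm)$ with
$\theta(g_-)<0<\theta(g_+)$. The open set
\[
  X=B\ \cup\ \bigcup_{n\ge0}g_-^n(U_-)\ \cup\ \bigcup_{n\ge0}g_+^n(U_+)
\]
is connected by \eqref{e.chain}. It is disjoint from $L$, because
$\varphi<a$ on each $g_-^n(U_-)$ and $\varphi>b$ on each $g_+^n(U_+)$.
On the other hand, \eqref{e.phi} shows that $\varphi$, and with it the
linear form $\langle\,\cdot\,,v\rangle$, is unbounded on $X$ both from
above and from below. This contradicts Lemma~\ref{l.crossing}. Hence $H$
is continuous. \qed

\section{An application to pseudo-rotations}\label{s.pseudo}

Since we did not use \cite[Theorem C]{Jaeger}, we obtain a new proof of
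its existence statement, in the nonwandering form that is also contained
in \cite[Corollary 1.1]{Kocsard}.

\begin{cor}
Let $f$ be a nonwandering homeomorphism of $\T^2$ with lift $F$, and let
$\omega=(\alpha,\beta)$ with $1,\alpha,\beta$ linearly independent over
$\Q$. If $\|F^n(z)-z-n\omega\|$ is bounded uniformly in $z\in\R^2$ and
$n\in\N$, then $f$ is semiconjugate to the translation of $\T^2$ by
$\omega$.
\end{cor}

\begin{proof}
As $F(z)-z$ is bounded, $F$ commutes with integer translations. A lift
$T_uF^q$ of $f^q$, $q\ge1$, therefore has speed
$\langle u+q\omega,w\rangle\ne0$ in each direction
$w\in\Z^2\setminus\{0\}$. So $f$ is non-annular. Theorem~\ref{t.main},
with $v=(1,0)$ and $v=(0,1)$, yields semiconjugacies $h_1$ to $R_\alpha$
and $h_2$ to $R_\beta$. The map $(h_1,h_2)$ intertwines $f$ with the
translation by $\omega$, and it is onto because this translation is
minimal.
\end{proof}

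\end{document}
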